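\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title[The additive energy of metric Poissonian sequences]{Bounding the additive energy of metric Poissonian sequences through Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Following a question of Aistleitner, Lachmann and Technau, we ask how large the additive energy of a metric Poissonian sequence can be. We construct one whose first $N$ terms have energy at least $N^3\exp(-40(\log\log N)^{1/2})$ for all large $N$, and we show that the exponent $1/2$ cannot be lowered. In particular, energy of order $N^3/\log\log N$ is impossible. The obstruction combines the Freiman--Ruzsa theorem with the description of systems of dilated functions on the infinite polytorus. It persists in several variables.
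\end{abstract}

\maketitle

\section{Introduction}

Fix a strictly increasing sequence $A=(a_n)_n$ of positive integers, and write $A_N$ for the set of its first $N$ terms. For $\alpha\in[0,1)$ and $s>0$ put
\[
R_N(s,\alpha)=\frac1N\,\#\Big\{(m,n):\ m,n\le N,\ m\ne n,\ \|(a_m-a_n)\alpha\|\le \frac sN\Big\},
\]
where $\|\cdot\|$ is the distance to the nearest integer. The sequence is \emph{metric Poissonian} if, for almost every $\alpha$, we have $R_N(s,\alpha)\to2s$ for all $s>0$. Rudnick and Sarnak \cite{RS} proved this property for $a_n=n^d$, $d\ge2$. Aistleitner, Larcher and Lewko \cite{ALL} related it to the additive energy $E(A_N)$, the number of solutions of $x_1+x_2=x_3+x_4$ in $A_N$. Small energy is sufficient: by the work of Bloom and Walker \cite{BW} it is enough that $E(A_N)=O(N^3/(\log N)^C)$ for a certain $C$ (an explicit value is given in \cite{BM}). Energy of maximal order is an obstruction. Bourgain showed in the appendix to \cite{ALL} that a metric Poissonian sequence satisfies $E(A_N)=o(N^3)$, and the set of $\alpha$ for which convergence fails was later studied in \cite{LT,LS}.

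Bloom, Chow, Gafni and Walker \cite{BCGW} asked whether the property is decided by the convergence of $\sum_N E(A_N)/N^4$. Aistleitner, Lachmann and Technau \cite{ALT} gave a negative answer, with a theorem asserting that there are metric Poissonian sequences of energy at least $N^3/(\log N)^{3/4+\varepsilon}$ (see, however, Remark~\ref{rem-ALT}). They asked how much larger the energy can be and, specifically, whether the order $N^3/\log\log N$ is possible. We know of no earlier result that narrows the range between their bound and Bourgain's.

We answer this question by two complementary statements. In Theorem~\ref{teo-example} we construct a metric Poissonian sequence with
\[
E(A_N)\ge N^3\exp\big(-40(\log\log N)^{1/2}\big)\qquad\text{for all large }N.
\]
In Theorem~\ref{teo-obstruction} and Corollary~\ref{coro} we show that if $\beta<1/2$ and
\[
E(A_N)\ge N^3\exp\big(-(\log\log N)^{\beta}\big)\qquad\text{for all large }N,
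\]
then $R_N(1,\alpha)$ is unbounded for almost every $\alpha$. Thus the largest possible energy is $N^3\exp(-(\log\log N)^{1/2+o(1)})$. For $\beta<1/6$, which already rules out $N^3/\log\log N$, the proof uses only published results. The full range $\beta<1/2$ uses the bounds for the Freiman--Ruzsa theorem in a preprint of Raghavan \cite{Rag}. We do not remove the term $o(1)$.

As in \cite{ALL,LS}, large energy gives a progression that contains much of $A_N$, and this produces a set of bad $\alpha$. The new difficulty is that this set is now small, so we must show that the bad sets of different scales do not pile up. The relevant part of their overlaps is controlled by the Gram matrix of a system of dilated functions. Here we follow the point of view of Antezana, Carando and Scotti \cite{ACS}, who built on \cite{HLS} to read the Riesz bounds of such a system from the modulus of one function on the infinite polytorus. This is carried out in Section~\ref{Soverlaps}, and the main theorems are proved in Section~\ref{Smain}.

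Section~\ref{SExamples} contains examples concerning the hypotheses, and Section~\ref{SMulti} treats vectors $\alpha$. The notation and the quoted results are collected in Section~\ref{preliminar}.

\section{Preliminaries}\label{preliminar}

We write $\#B$ for cardinality and $|U|$ for Lebesgue measure. For a finite set $B\subset\Z$, let $r_B(k)$ be the number of pairs $(x,x')\in B^2$ with $x-x'=k$. Then $E(B)=\sum_kr_B(k)^2$, and the Cauchy--Schwarz inequality gives $E(B)\ge(\#B)^4/\#(B+B)$. We need one class of metric Poissonian sequences.

\begin{theorem}[\cite{RZ}]\label{teo-lacunary}
A sequence of positive integers with $g_{n+1}\ge2g_n$ for all $n$ is metric Poissonian.
\end{theorem}

\subsection{Dilations and the polytorus $\T^\infty$}

Let $\varphi(x)=\sum_n\widehat\varphi_n\sqrt2\sin(\pi nx)$ belong to $L^2(0,1)$, and let $S\varphi(s)=\sum_n\widehat\varphi_nn^{-s}$ be its Dirichlet series. For $z=(z_p)_p\in\T^\infty$, indexed by the primes, and $n=\prod p^{\nu_p}$, write $z(n)=\prod z_p^{\nu_p}$. The Bohr lift of $S\varphi$ is $f=\sum_n\widehat\varphi_nz(n)$. Dilating $\varphi$ by $k$ multiplies $f$ by $z(k)$. Hence, for finitely many scalars $c_k$,
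\begin{equation}\label{lift}
\Big\|\sum_kc_k\varphi(kx)\Big\|_{L^2(0,1)}^2=\int_{\T^\infty}|f|^2|F|^2\,dz,\qquad F=\sum_kc_kz(k).
\end{equation}
It is shown in \cite{ACS} that the dilations of $\varphi$ form a Riesz sequence precisely when $|f|$ is essentially bounded above and away from zero.

For $y\ge3$ we define $\varphi_y$, with Bohr lift $f_y$, by
\[
S\varphi_y(s)=\prod_{p\le y}\frac{(1-p^{-1})^{1/2}}{1-p^{-1/2-s}}.
\]
The function $|f_y|^2$ is a product of Poisson kernels, as in \cite{ABS}. Its Fourier coefficients give, for $k'/k=a/b$ in lowest terms,
\begin{equation}\label{gram}
\langle\varphi_y(kx),\varphi_y(k'x)\rangle=
\begin{cases}(ab)^{-1/2}&\text{if no prime factor of $ab$ exceeds $y$},\\0&\text{otherwise.}\end{cases}
\end{equation}

Fourth moments on $\T^\infty$ count solutions of $k_1k_2=k_3k_4$. Solymosi's bound for this number reads as follows.

\begin{theorem}[\cite{Sol}]\label{teo-Sol}
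There is an absolute constant $C$ such that every finite $\K\subset\N$ with $\#\K\ge2$ satisfies
\[
\Big\|\sum_{k\in\K}z(k)\Big\|_{L^4(\T^\infty)}^4\le C\,\big(\#(\K+\K)\big)^2\log\#\K .
\]
\end{theorem}

\subsection{Convex progressions}

\begin{definition}
A \textbf{convex progression} of dimension $d$ is a set $P=\phi(Q\cap\Z^d)$, where $Q\subset\R^d$ is a convex body symmetric about the origin and $\phi:\Z^d\to\Z$ is a homomorphism. For $t>0$ we write $P(t)=\phi(tQ\cap\Z^d)$.
\end{definition}

Clearly $P(t)+P(u)\subset P(t+u)$. We also have
\begin{equation}\label{cover}
\#P(t)\le(2t/u+1)^d\,\#P(u)\qquad(t,u>0).
\end{equation}
Indeed, take a maximal subset of $tQ\cap\Z^d$ whose points are more than $u$ apart in the norm defined by $Q$. By comparison of volumes it has at most $(2t/u+1)^d$ points, and its translates by the elements of $uQ\cap\Z^d$ cover $tQ\cap\Z^d$.

\begin{definition}
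A number $\theta\ge1$ is \textbf{admissible} if there is $C>0$ with the following property. Whenever $B\subset\Z$ is finite and nonempty, $\#(B+B)\le K\#B$ and $\Lambda=C(\log2K)^\theta$, the set $B$ is covered by at most $e^\Lambda$ translates of a convex progression of dimension at most $\Lambda$ and cardinality at most $e^\Lambda\#B$.
\end{definition}

\begin{theorem}\label{teo-FR}
Every $\theta>3$ is admissible \textup{(Sanders and Konyagin, see \cite{San})}. Every $\theta>1$ is admissible \textup{(Raghavan \cite{Rag})}.
\end{theorem}

The polynomial Freiman--Ruzsa conjecture for $\Z$ says that $\theta=1$ is admissible.

The Balog--Szemer\'edi--Gowers theorem \cite[Section 2.5]{TV} states that if $E(B)\ge(\#B)^3/K$, then some $B'\subset B$ satisfies $\#B'\ge(2K)^{-C}\#B$ and $\#(B'+B')\le(2K)^C\#B'$, with $C$ absolute. Covering $B'$ and keeping the most populated translate, we obtain the form that we use.

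\begin{corollary}\label{coro-FR}
For each admissible $\theta$ there is $C_\theta$ with the following property. If $\#B=N$, $E(B)\ge N^3/K$ and $\Lambda\ge C_\theta(\log2K)^\theta$, then there is a convex progression $P$, of dimension at most $\Lambda$ and with $\#P\le e^\Lambda N$, some translate of which contains at least $e^{-\Lambda}N$ elements of $B$.
\end{corollary}

\section{Bessel bounds and overlaps}\label{Soverlaps}

The aim of this section is to show that, when $k$ runs through large subsets of convex progressions of many different sizes, the sets $\{\alpha:\|k\alpha\|\le\delta\}$ cover most of $[0,1)$. We begin with the overlap of two such sets. The computation is classical in metric Diophantine approximation (compare \cite{DS}).

\begin{proposition}\label{prop-overlap}
Let $k=bg$ and $k'=ag$ with $\gcd(a,b)=1$, and let $0<\delta,\delta'<1/2$. Consider the subsets of $[0,1)$
\[
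I=\{\|k\alpha\|\le\delta\},\quad I'=\{\|k'\alpha\|\le\delta'\},\quad Z=\{\|g\alpha\|\le\min(\delta/b,\delta'/a)\}.
\]
Then $Z\subset I\cap I'$, and
\[
|(I\cap I')\setminus Z|\le|I|\,|I'|,\qquad |Z|\le\Big(\frac{|I|\,|I'|}{ab}\Big)^{1/2}.
\]
\end{proposition}

\begin{proof}
The inclusion and the last inequality are immediate. Since $\alpha\mapsto g\alpha$ preserves the measure modulo $1$, we may take $g=1$. Let $w(x)$ be the length of $[-\delta/b,\delta/b]\cap[x-\delta'/a,x+\delta'/a]$. The number $vb-ua$ takes each integer value exactly once as $0\le u<b$ and $v\in\Z$. Therefore
\[
|I\cap I'|=\sum_{0\le u<b}\ \sum_{v\in\Z}w\Big(\frac va-\frac ub\Big)=\sum_{t\in\Z}w\Big(\frac t{ab}\Big).
\]
The term $t=0$ equals $|Z|$. Since $w$ is even and nonincreasing on $[0,\infty)$, the other terms add up to at most $ab\int w=4\delta\delta'=|I|\,|I'|$.
\end{proof}

So only the sets $Z$ obstruct independence. We treat them in two ways, according to the size of the prime factors of $ab$.

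For small primes we use \eqref{lift} and \eqref{gram}. The optimal Bessel bound $\sup|f_y|^2$ grows faster than any power of $y$, which is too much for us. But $|f_y|$ is large only on a small part of the polytorus, and a bound for $\|F\|_4$ keeps $F$ from concentrating there. This use of moments is due to Lewko and Radziwi\l\l\ \cite{LR} and, with the fourth moment of $F$, to Bloom and Walker \cite{BW}.

\begin{proposition}\label{prop-Bessel}
There is an absolute constant $C$ such that, for $y\ge3$, $q>2$ and every finite sum $F=\sum c_kz(k)$,
\[
\Big\|\sum_kc_k\varphi_y(kx)\Big\|_{L^2(0,1)}^2\le(C\log y)^{q+3}\,\|F\|_2^{2-4/q}\,\|F\|_4^{4/q}.
\]
\end{proposition}

\begin{proof}
For $0<\rho\le2^{-1/2}$ we have
\[
\log\frac{1-\rho^2}{|1-\rho e^{it}|^2}=\log(1-\rho^2)+2\sum_{l\ge1}\frac{\rho^l\cos lt}l\le2\rho\cos t+3\rho^2 .
\]
The mean of $e^{2x\cos t}$ over a period is $\sum_lx^{2l}/l!^2\le e^{x^2}$. Taking $\rho=p^{-1/2}$ and multiplying over $p\le y$, we get
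\[
\big\||f_y|^2\big\|_q\le\exp\Big((q+3)\sum_{p\le y}\frac1p\Big)\le(C\log y)^{q+3}
\]
by Mertens' theorem. Now write the integrand in \eqref{lift} as $|f_y|^2\cdot|F|^{2-4/q}\cdot|F|^{4/q}$ and apply H\"older's inequality with exponents $q$, $q/(q-2)$ and $q$.
\end{proof}

For large primes we use the additive structure. Although $k$ may have arbitrarily many prime factors, only a few of them matter.

\begin{proposition}\label{prop-primes}
Let $J$ be a sufficiently large integer, and let $P$ be a convex progression of dimension at most $\log J$ with $\#P\le J4^J$. Given $k\in\N$, consider the fractions $k'/k$, $k'\in P$, whose reduced denominator is at most $2^{5J}$. Then at most $15J^2$ primes divide one of these denominators.
\end{proposition}

\begin{proof}
Choose such fractions $k_1/k,k_2/k,\dots$, with reduced denominators $b_1,b_2,\dots$, so that each $b_i$ has a prime factor not dividing $b_1\cdots b_{i-1}$. Stop when this is no longer possible, say after $m$ steps. Every prime in question then divides $b_1\cdots b_m$, so there are at most $5Jm$ of them.

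The subset sums of $k_1,\dots,k_m$ are distinct. Otherwise $k_l=\sum_{i<l}\epsilon_ik_i$ for some $l$ and some $\epsilon_i\in\{0,\pm1\}$, and $b_l$ would divide $b_1\cdots b_{l-1}$. If $m\ge3J$, the subset sums of $k_1,\dots,k_{3J}$ lie in $P(3J)$, and \eqref{cover} gives
\[
2^{3J}\le(6J+1)^{\log J}J4^J.
\]
This is false for large $J$. Hence $m<3J$.
\end{proof}

We can now put the two estimates together.

\begin{theorem}\label{teo-cover}
Fix $0<\gamma<1$, and let $J\in\N$ and $1\le H\le J$. For each integer $j$ with $J<j\le2J$, let $P_j$ be a convex progression of dimension at most $\log J$ with $\#P_j\le J2^j$, and let $\K_j\subset P_j\cap\N$ satisfy
\[
\#\K_j\ge HJ^{\gamma-1}2^j .
\]
Then the set
\[
U_J=\Big\{\alpha\in[0,1):\ \|k\alpha\|\le\frac1{H2^j}\text{ for some $j$ and some }k\in\K_j\Big\}
\]
has measure $1-o(1)$ as $J\to\infty$, uniformly in all the data except $\gamma$.
\end{theorem}

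In the proof we delete the arcs whose centres reduce by a large prime, in the spirit of \cite{DS,Sch}. Deleting them for all large prime factors of $k$ could remove almost everything, and this is why we need Proposition~\ref{prop-primes}.

\begin{proof}
Put $\rho=HJ^{\gamma-1}$. Choose successively disjoint sets $\K_j'\subset\K_j$ with $\#\K_j'=\lfloor\rho2^{j-1}\rfloor$. This is possible because the sets chosen before $\K_j'$ have at most $\rho2^{j-1}$ elements in all. Let $\K$ be their union. For $k\in\K_j'$ put $\delta_k=1/(H2^j)$ and $I_k=\{\|k\alpha\|\le\delta_k\}$. Then
\[
\mu:=\sum_{k\in\K}|I_k|=(1+o(1))J^\gamma .
\]

Let $y=J^4$. For $k\in\K$, let $\Pi(k)$ be the set of primes $p>y$ that divide the reduced denominator $b$ of some $k'/k$ with $k'\in\K$ and $b\le2^{5J}$. These primes divide $k$. Applying Proposition~\ref{prop-primes} to each $P_j$ gives $\#\Pi(k)\le15J^3$. Define
\[
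I_k^*=I_k\setminus\bigcup_{p\in\Pi(k)}\Big\{\Big\|\frac kp\alpha\Big\|\le\frac{\delta_k}p\Big\},\qquad X=\sum_{k\in\K}\chi_{I_k^*}.
\]
Then $|I_k^*|\ge(1-15/J)|I_k|$, so that $\int X=(1-o(1))\mu$.

To estimate $\int X^2$, take $k,k'\in\K$, and let $a$, $b$, $g$ and $Z=Z(k,k')$ be as in Proposition~\ref{prop-overlap}. We have
\[
|I_k^*\cap I_{k'}^*|\le|I_k|\,|I_{k'}|+|Z\cap I_k^*\cap I_{k'}^*|,
\]
and the first terms add up to $\mu^2$. For the second terms there are three cases.

Suppose first that $\max(a,b)>2^{5J}$. Then $|Z|\le2^{-5J}$. Since $\#\K\le J2^{2J+1}$, these pairs contribute $o(1)$.

Suppose next that $a,b\le2^{5J}$ and that a prime $p>y$ divides $ab$. By symmetry we may assume that $p\mid b$, so $p\in\Pi(k)$. For $\alpha\in Z$ we have $\|(k/p)\alpha\|\le(b/p)\|g\alpha\|\le\delta_k/p$. Thus $Z$ does not meet $I_k^*$, and these pairs contribute nothing.

For the remaining pairs, no prime factor of $ab$ exceeds $y$, and $|Z|\le2(\delta_k\delta_{k'}/ab)^{1/2}$. In view of \eqref{gram}, we conclude that
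\begin{equation}\label{second}
\int X^2\le\mu^2+o(1)+2\Big\|\sum_{k\in\K}\delta_k^{1/2}\varphi_y(kx)\Big\|_{L^2(0,1)}^2 .
\end{equation}

Let $F=\sum_{k\in\K}\delta_k^{1/2}z(k)$, so that $\|F\|_2^2=\mu/2$. By \eqref{cover},
\[
\#(\K_j'+\K_j')\le\#P_j(2)\le5^{\log J}J2^j\le J^32^j .
\]
Theorem~\ref{teo-Sol} and the triangle inequality then give, for large $J$,
\[
\|F\|_4\le C\sum_{J<j\le2J}2^{-j/2}\,(J^32^j)^{1/2}J^{1/4}\le J^3 .
\]
We apply Proposition~\ref{prop-Bessel} with $q=24/\gamma$. It shows that the last term in \eqref{second} is $O_\gamma\big((\log J)^{q+3}\mu J^{\gamma/2}\big)=o(\mu^2)$. Since $X$ vanishes outside $U_J$, the Cauchy--Schwarz inequality yields
\[
|U_J|\ge\Big(\int X\Big)^2\Big/\int X^2=1-o(1).\qedhere
\]
\end{proof}

\section{Sequences with large energy}\label{Smain}

A box of dimension $d$ with $e^{-Cd}N$ points has energy $e^{-O(d)}N^3$. We shall see that it disturbs the pair correlations at scale $1/N$ only for a set of $\alpha$ of measure about $e^{-cd^2}$. There are about $\log N$ dyadic scales below $N$, so the critical dimension is of order $(\log\log N)^{1/2}$. This accounts for the exponent in both of our theorems.

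\subsection{Boxes of high dimension}

The next estimate reflects a familiar fact about random lattices: the higher the dimension, the lighter the tail of the number of points in a given body (see \cite{Rog}). We need a version with explicit dependence on the dimension.

\begin{proposition}\label{prop-lattice}
Let $d\ge1$ and $n>2^dd!$ be integers, and let $0<\delta\le(100n)^{-d}$. For $\omega\in(\R/\Z)^d$ put
\[
Y(\omega)=\#\{x\in\Z^d:\ |x|_\infty\le n,\ \|x\cdot\omega\|\le\delta\}.
\]
Then $|\{Y>4^d\}|\le2^{-d^2}$.
\end{proposition}

\begin{proof}
The number $Y(\omega)$ is at most the number of points of sup norm at most $1$ in the lattice
\[
\Gamma=\Big\{\Big(\frac xn,\frac{x\cdot\omega-u}\delta\Big):\ x\in\Z^d,\ u\in\Z\Big\}\subset\R^{d+1}.
\]
For $i=1,\dots,d+1$, let $v_i$ be a shortest vector of $\Gamma$ outside the linear span of $v_1,\dots,v_{i-1}$, and let $\lambda_i$ be its norm. Let $l_i\ge0$ be the least integer with $2^{l_i}\lambda_i>2$. Then $l_1\ge\dots\ge l_{d+1}$.

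We first recall an argument of Henk \cite{Henk}, which gives
\begin{equation}\label{henk}
Y(\omega)\le2^{l_1+\dots+l_{d+1}}.
\end{equation}
Take a basis $(e_i)$ of $\Gamma$ such that $e_1,\dots,e_i$ and $v_1,\dots,v_i$ have the same linear span for each $i$. Let $\Gamma'$ be the sublattice generated by the vectors $2^{l_i}e_i$. If the last nonzero coordinate of $v\in\Gamma'$ has index $t$, then $2^{-l_t}v$ belongs to $\Gamma$ and lies outside the span of $v_1,\dots,v_{t-1}$. Hence $|v|_\infty\ge2^{l_t}\lambda_t>2$. The points of norm at most $1$ are therefore distinct modulo $\Gamma'$, which proves \eqref{henk}.

Suppose now that $Y(\omega)>4^d$. Let $m$ be the number of indices $i\le d$ with $l_i\ge1$. By \eqref{henk} and monotonicity,
\[
L:=l_1+\dots+l_m>\frac d{d+1}\,2d\ge d .
\]
For $i\le m$ we have $\lambda_i\le2^{2-l_i}\le2$. Thus, if $v_i$ corresponds to $(x_i,u_i)$,
\begin{equation}\label{short}
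|x_i|_\infty\le2^{2-l_i}n,\qquad|x_i\cdot\omega-u_i|\le2^{2-l_i}\delta .
\end{equation}

The vectors $x_1,\dots,x_m$ are linearly independent. Otherwise Cramer's rule gives integers $c_i$, not all zero, with $\sum c_ix_i=0$ and $|c_i|\le(d-1)!\,(2n)^{d-1}$. The integer $\sum c_iu_i=-\sum c_i(x_i\cdot\omega-u_i)$ has modulus at most $d!\,(2n)^{d-1}2\delta<1$, so it vanishes. Then $\sum c_iv_i=0$, which is impossible.

For fixed linearly independent $x_1,\dots,x_m$, the point $(x_i\cdot\omega)_{i\le m}$ is uniformly distributed in $(\R/\Z)^m$. Also, at most $(3t)^d$ nonzero $x\in\Z^d$ satisfy $|x|_\infty\le t$. Consequently, for given $l_1,\dots,l_m$, the set of $\omega$ for which \eqref{short} holds with some linearly independent $x_i$ has measure at most
\[
\prod_{i\le m}(12\,n\,2^{-l_i})^d\cdot8\,\delta\,2^{-l_i}\le2^{-(d+1)L}.
\]
There are $2^{L-1}$ tuples of positive integers with sum $L$. The total measure is thus at most $\sum_{L>d}2^{-dL-1}\le2^{-d^2}$.
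\end{proof}

Given $\alpha$ and finite sets $B,B'\subset\Z$, let $T(B,B';\delta)$ be the number of pairs $(x,x')\in B\times B'$ with $\|(x-x')\alpha\|\le\delta$, and let $T(B;\delta)=T(B,B;\delta)$. For $\delta\le1/4$ we have
\begin{equation}\label{CS}
T(B,B';\delta)\le2\,T(B;2\delta)^{1/2}\,T(B';2\delta)^{1/2}.
\end{equation}
To see this, put $n_B(t)=\#\{x\in B:\|x\alpha-t\|\le\delta\}$. Then
\[
\delta\,T(B,B';\delta)\le\int_0^1n_Bn_{B'}\le2\delta\,T(B,B';2\delta),
\]
and \eqref{CS} follows from the Cauchy--Schwarz inequality.

We now insert boxes into a lacunary sequence. Structured and lacunary blocks are interlaced in the same way in \cite{LT,ALT}. What is new here is the growing dimension of the blocks.

\begin{proposition}\label{prop-blocks}
Let $\mathcal J\subset\N$ be infinite, and let $d_j\le\log j$, $j\in\mathcal J$, be positive integers with $\sum_{j\in\mathcal J}2^{-d_j^2}<\infty$. Then there is a metric Poissonian sequence $A$ such that
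\[
E(A_N)\ge8^je^{-19d_j}\qquad\text{for all large $j\in\mathcal J$ and all }N\ge2^{j+1}.
\]
\end{proposition}

\begin{proof}
Note that $d_j\to\infty$. For $j\in\mathcal J$ put $d=d_j$, $n=\lfloor2^{j/d}/200\rfloor$ and $\delta=2^{d-j}$. After discarding finitely many $j$, Proposition~\ref{prop-lattice} applies and $n\ge2^{j/d}/400$. For an integer $M>n$ consider
\[
B_j=\{x_1+x_2M+\dots+x_dM^{d-1}:\ 1\le x_i\le n\}.
\]
This set has $n^d$ elements, and $\#(B_j+B_j)\le2^dn^d$. Hence
\begin{equation}\label{block}
\#B_j\le200^{-d}2^j,\qquad E(B_j)\ge2^{-d}n^{3d}\ge8^je^{-19d}.
\end{equation}

We have $T(B_j;\delta)\le n^d\,Y(\alpha,M\alpha,\dots,M^{d-1}\alpha)$. As $M\to\infty$, the distribution of $(\alpha,M\alpha,\dots,M^{d-1}\alpha)$ tends weakly to Haar measure, because each fixed nontrivial Fourier coefficient is eventually zero. The set $\{Y>4^d\}$ is closed. So we can fix $M$ in such a way that
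\begin{equation}\label{good}
T(B_j;2^{d_j-j})\le50^{-d_j}2^j
\end{equation}
outside a set of $\alpha$ of measure at most $2^{1-d_j^2}$. By the Borel--Cantelli lemma, almost every $\alpha$ satisfies \eqref{good} for all large $j\in\mathcal J$.

Define $A$ recursively, starting from $a_1=1$. For $j\in\mathcal J$, the positions $2^j+1,\dots,2^j+\#B_j$ are filled with a translate of $B_j$ lying above the preceding term. We still call it $B_j$, since translation affects neither \eqref{block} nor \eqref{good}. Every other term is twice the preceding one. These other terms form a sequence $G$ to which Theorem~\ref{teo-lacunary} applies. The bound for the energy follows from \eqref{block}.

Take $\alpha$ for which \eqref{good} eventually holds and $G$ has Poissonian pair correlations, and fix $s>0$. Write $A_N=G_{N'}\cup V$, where $V$ is contained in the union of the blocks $B_j$ with $2^j<N$. By \eqref{block} we have $\#V=o(N)$, so $N'/N\to1$. By monotonicity in $s$,
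\[
T(G_{N'};s/N)=(1+2s+o(1))N,\qquad T(G_{N'};2s/N)=O(N).
\]
If $j$ exceeds a constant depending on $\alpha$ and $s$, and $2^j<N$, then \eqref{good} holds and $4s/N\le2^{d_j-j}$. Hence \eqref{CS} gives
\[
T(V;2s/N)\le2\Big(\sum_{2^j<N}T(B_j;4s/N)^{1/2}\Big)^2\le2\Big(O(1)+\sum_{2^j<N}50^{-d_j/2}2^{j/2}\Big)^2=o(N),
\]
where $j$ runs over $\mathcal J$. A second use of \eqref{CS} shows that $T(G_{N'},V;s/N)=o(N)$. Therefore $NR_N(s,\alpha)=T(A_N;s/N)-N=(2s+o(1))N$.
\end{proof}

\subsection{Main results}

\begin{theorem}\label{teo-example}
There is a metric Poissonian sequence $A$ such that, for all large $N$,
\[
E(A_N)\ge N^3\exp\big(-40(\log\log N)^{1/2}\big).
\]
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop-blocks} to all large $j$, with $d_j=\lceil2(\log j)^{1/2}\rceil$. Then $2^{-d_j^2}\le j^{-2}$. For $2^{j+1}\le N<2^{j+2}$ we obtain $E(A_N)\ge N^3e^{-19d_j}/64$, and $19d_j=(38+o(1))(\log\log N)^{1/2}$.
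\end{proof}

The next theorem shows that no other construction does substantially better.

\begin{theorem}\label{teo-obstruction}
For each admissible $\theta$ there is $c>0$ with the following property. If
\begin{equation}\label{hyp}
E(A_N)\ge N^3\exp\big(-c(\log\log N)^{1/(2\theta)}\big)\qquad\text{for all large }N,
\end{equation}
then $\limsup_NR_N(1,\alpha)=\infty$ for almost every $\alpha$.
\end{theorem}

\begin{proof}
Let $J$ be a large integer, and put
\[
\Lambda=\tfrac15(\log J)^{1/2},\qquad H=\lceil e^{6\Lambda}\rceil .
\]
Take $N=2^j$ with $J<j\le2J$. By \eqref{hyp}, $E(A_N)\ge N^3/K$ with $\log K=c(2\log J)^{1/(2\theta)}$. If $c$ is small enough in terms of $\theta$, then $C_\theta(\log2K)^\theta\le\Lambda$ for large $J$. Corollary~\ref{coro-FR} provides a convex progression $P_j$ of dimension at most $\Lambda$, and a set $B\subset A_N$ contained in a translate of $P_j$, with
\[
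e^{-\Lambda}N\le\#B\le\#P_j\le e^\Lambda N .
\]

Let $\K_j=P_j(1/H)\cap\N$. The set $P_j(1/H)$ is symmetric, so \eqref{cover} gives, for large $J$,
\begin{equation}\label{many}
\#\K_j\ge\tfrac12\big((2H+1)^{-\Lambda}e^{-\Lambda}N-1\big)\ge e^{-7\Lambda^2}N\ge J^{-1/3}2^j .
\end{equation}
Since $H$ and $e^\Lambda$ are $J^{o(1)}$, the hypotheses of Theorem~\ref{teo-cover} hold with $\gamma=1/2$.

Next, fix $k\in\K_j$. The sums $x+hk$, with $x\in B$ and $1\le h\le H$, lie in a translate of $P_j(2)$. By \eqref{cover}, this set has at most $5^\Lambda e^\Lambda N\le e^{3\Lambda}N$ elements. The Cauchy--Schwarz inequality shows that the equation $x+hk=x'+h'k$ has at least
\[
\frac{(H\,\#B)^2}{e^{3\Lambda}N}\ge H^2e^{-5\Lambda}N
\]
solutions. On the other hand, it has at most $H\sum_{|h|<H}r_{A_N}(hk)$ solutions. Removing the term $h=0$, which equals $N$, we find
\begin{equation}\label{multiples}
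\sum_{0<|h|<H}r_{A_N}(hk)\ge(e^\Lambda-1)N .
\end{equation}
If $\|k\alpha\|\le1/(HN)$, every pair counted in \eqref{multiples} is also counted in $R_N(1,\alpha)$.

Thus each $\alpha\in U_J$ satisfies $R_{2^j}(1,\alpha)\ge e^\Lambda-1$ for some $j>J$. By Theorem~\ref{teo-cover} we have $|U_J|\to1$, so almost every $\alpha$ belongs to infinitely many $U_J$. Since $\Lambda\to\infty$, the proof is complete.
\end{proof}

Together with Theorem~\ref{teo-FR}, this answers the question in \cite{ALT}.

\begin{corollary}\label{coro}
Let $\beta<1/2$. If $E(A_N)\ge N^3\exp(-(\log\log N)^\beta)$ for all large $N$, then $(a_n\alpha)_n$ fails to have Poissonian pair correlations for almost every $\alpha$. In particular, no metric Poissonian sequence satisfies $E(A_N)\ge N^3/(\log\log N)^C$ for all large $N$, whatever the constant $C$.
\end{corollary}

\begin{remark}
For $\beta<1/6$, and hence for the last assertion, it is enough to know that every $\theta>3$ is admissible. If $\theta=1$ is admissible, then Theorems~\ref{teo-example} and~\ref{teo-obstruction} match up to the constant in front of $(\log\log N)^{1/2}$.
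\end{remark}

\section{Examples}\label{SExamples}

Bourgain's theorem needs large energy only along a subsequence of values of $N$. Our first example shows that Theorem~\ref{teo-obstruction} has no version of that kind.

\begin{example}
Let $\xi(N)>0$ tend to zero, however slowly. Then some metric Poissonian sequence satisfies $E(A_N)\ge\xi(N)N^3$ for infinitely many $N$.
\end{example}

Indeed, let $d_j$ be the integer part of $\min\{\log j,-\frac1{20}\log\xi(2^{j+1})\}$. Since $d_j\to\infty$, there is an infinite set $\mathcal J$ on which $d_j\ge3$ and $\sum2^{-d_j^2}$ converges. For $N=2^{j+1}$ with $j\in\mathcal J$ large, Proposition~\ref{prop-blocks} gives $E(A_N)\ge N^3e^{-20d_j}\ge\xi(N)N^3$.

The second example explains why we did not use blocks of dimension one.

\begin{example}\label{ex-AP}
Let $0<\beta<1/3$, and suppose that for all large $N$ the set $A_N$ contains an arithmetic progression of length at least $N/(\log N)^\beta$. Then $R_N(1,\alpha)$ is unbounded for almost every $\alpha$, whatever the common differences are.
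\end{example}

To see this, fix $\beta<\beta'<1/3$ and put $H=\lceil J^{\beta'}\rceil$. For $N=2^j$ with $J<j\le2J$, let the progression have difference $m_j$ and length $L_j\ge2^j(2J)^{-\beta}$. Take
\[
P_j=\{hm_j:|h|\le2^j\},\qquad\K_j=\{hm_j:1\le h\le L_j/(2H)\}.
\]
For large $J$, the hypotheses of Theorem~\ref{teo-cover} hold with $\gamma=1-3\beta'$. Moreover, $r_{A_N}(hk)\ge L_j/2$ for $k\in\K_j$ and $0<|h|\le H$. So each $\alpha\in U_J$ has $R_{2^j}(1,\alpha)\ge H(2J)^{-\beta}$ for some $j>J$, and this bound tends to infinity.

\begin{remark}\label{rem-ALT}
The sequence constructed in the arXiv version of \cite{ALT} contains, at each scale $2^j$, an arithmetic progression of length about $2^j/j^{1/4+\varepsilon/3}$. By Example~\ref{ex-AP}, that sequence is not metric Poissonian. The discrepancy comes from the proof of Lemma~2 there, which uses the convergence of $\sum_j(\log j)/m_j$ for primes $m_j$ of order $j^{1/4}$. This series diverges, because each prime is used for many $j$. The statement of the main theorem of \cite{ALT} is nevertheless true, since it is contained in Theorem~\ref{teo-example}.
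\end{remark}

\section{Multivariate case}\label{SMulti}

Let $D\ge2$ and $\alpha\in[0,1)^D$. Following \cite{HKLSU}, put
\[
R_N^{(D)}(s,\alpha)=\frac1N\,\#\Big\{(m,n):\ m,n\le N,\ m\ne n,\ \max_{i\le D}\|(a_m-a_n)\alpha_i\|\le sN^{-1/D}\Big\}.
\]
The Poissonian limit is now $(2s)^D$. We extend only the obstruction to this setting. It is easier than before, because the kernel $(ab)^{-1/2}$ is replaced by $(ab)^{-D/2}$. For $D\ge3$ the corresponding Dirichlet series $\zeta(s+D/2)$ is bounded on the right half-plane, so its dilation system is a Bessel sequence by \cite{HLS,ACS}. To include $D=2$ we use the following bound of Lewko and Radziwi\l\l\ \cite{LR}: there is an absolute constant $C$ such that, for every finite $\K\subset\N$ with $\#\K\ge16$ and all real $c_k$,
\begin{equation}\label{Gal}
\sum_{k,k'\in\K}c_kc_{k'}\frac{\gcd(k,k')^2}{kk'}\le C(\log\log\#\K)^2\sum_{k\in\K}c_k^2 .
\end{equation}

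\begin{theorem}
Under the hypothesis of Theorem~\ref{teo-obstruction}, $\limsup_NR_N^{(D)}(1,\alpha)=\infty$ for almost every $\alpha\in[0,1)^D$.
\end{theorem}

\begin{proof}
Let $\Lambda$, $H$ and $\K_j$ be as in the proof of Theorem~\ref{teo-obstruction}. By \eqref{many}, for large $J$ we can choose successively disjoint sets $\K_j'\subset\K_j$ with $\#\K_j'=\lfloor H^DJ^{-1/2}2^{j-1}\rfloor$. Let $\K$ be their union. For $k\in\K_j'$ put
\[
W_k=\big\{\alpha:\ \|k\alpha_i\|\le H^{-1}2^{-j/D}\text{ for all }i\le D\big\}.
\]
By \eqref{multiples}, $R_{2^j}^{(D)}(1,\alpha)\ge e^\Lambda-1$ on $W_k$. Also, $\mu:=\sum_{k\in\K}|W_k|=(2^{D-1}+o(1))J^{1/2}$.

Given $\eta>0$, there is $C_\eta$ such that $(u+v)^D\le(1+\eta)u^D+C_\eta v^D$ for all $u,v\ge0$. Applying Proposition~\ref{prop-overlap} in each coordinate, we get, for $k'/k=a/b$ in lowest terms,
\[
|W_k\cap W_{k'}|\le(1+\eta)|W_k|\,|W_{k'}|+C_\eta\frac{(|W_k|\,|W_{k'}|)^{1/2}}{ab}.
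\]
By \eqref{Gal}, the sum of these terms over $k,k'\in\K$ is at most $(1+\eta)\mu^2+O_\eta(\mu\log^2J)$. Since $\eta$ is arbitrary, the Cauchy--Schwarz inequality shows that $|\bigcup_{k\in\K}W_k|\to1$ as $J\to\infty$. Almost every $\alpha$ therefore belongs to infinitely many of these unions, and the result follows.
\end{proof}

\end{document}
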